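# Sharp higher rank Clifford bounds on the quadric and other rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of sections of a torsion-free sheaf in terms of its rank and maximal slope on every polarized rational surface with $K\cdot H<0$. On $\mathbb P^1\times\mathbb P^1$ the bound is explicit, and it strictly improves Raha's higher rank Clifford theorem at every slope where that theorem is not attained. With a refinement, it determines the best possible bound outside a set of slopes of finite Lebesgue measure. We also strengthen Raha's bound for unbalanced first Chern class and extend it to all polarizations.

## 1. Introduction

Let $X$ be a smooth complex projective rational surface with canonical bundle $K$ and ample class $H$. Write $r(E)$ for the rank of a sheaf, $d(E)=c_1(E)\cdot H/H^2$, and $\mu=d/r$. *Semistable* means torsion-free and slope semistable. The *slopes* of a torsion-free sheaf are those of its Harder–Narasimhan (HN) factors.

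The best possible Clifford bound is, for real $\mu\ge0$,
$$\Phi(\mu)=\sup\{h^0(E)/r(E): E\neq0\text{ torsion-free},\ \mu_{\max}(E)\le\mu\}.$$

### Previous results

On the quadric with $H=\mathcal O(1,1)$, the main theorem of Raha [Ra] is
$$\Phi(\mu)\le b(\mu):=k(2\mu-k+2),\qquad k=\lfloor\mu\rfloor+1 .$$
He shows that the semistable sheaves attaining it are twisted Steiner-like bundles, globally generated and without higher cohomology. His model is the bound $\Phi(\mu)\le k(\mu-\frac k2+\frac32)$ of Coskun, Huizenga and Raha on $\mathbb P^2$ [CHR], which followed earlier bounds in [GLL, CMR]. Wang [Wn] studies Brill–Noether loci near that bound. To my knowledge, [Ra] and [CHR] give the best known bounds for $\Phi$ on these surfaces. Wall-crossing gives related estimates involving $\mathrm{ch}_2$ and tilt stability; see [FL].

### A bound on rational surfaces

Assume $\kappa:=-\mu(K)>0$. Let
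$$L(t)=\sup\{\chi(F)/r(F):F\text{ semistable of slope }t\},$$
with $\sup\emptyset=-\infty$. This is a form of the Le Potier function. It depends only on which Chern characters are semistable. Put
$$U(\mu)=(\mu+\kappa)\sup_{0\le t\le\mu}\frac{L(t)}{t+\kappa}.$$

**Theorem A.** *Let $\mu\ge0$, and let $E\ne0$ be torsion-free with $\mu_{\max}(E)\le\mu$.*

1. *We have $h^0(E)\le r(E)U(\mu)$.*
2. *Suppose $L(t)/(t+\kappa)<L(\mu)/(\mu+\kappa)$ for all $0\le t<\mu$. Then $\Phi(\mu)=U(\mu)=L(\mu)$. Equality holds in (1) exactly when $E$ is semistable of slope $\mu$ with $\chi(E)=r(E)L(\mu)$. Every such $E$ is a globally generated vector bundle with $H^1(E)=H^2(E)=0$.*

This applies to all del Pezzo and Hirzebruch surfaces, with any polarization. On $\mathbb P^2$ it improves [CHR]; see Remark 2.2.

### The quadric

Now let $X=\mathbb P^1\times\mathbb P^1$ and $H=\mathcal O(1,1)$, so $\kappa=2$. Define the set $\mathcal E=\bigcup_j\mathcal E_j$ of *exceptional slopes*, and numbers $\Delta_\alpha$, as follows. Start with $\mathcal E_0=\mathbb Z$ and $\Delta_k=0$ for $k\in\mathbb Z$. To get $\mathcal E_{j+1}$, insert between any consecutive $\alpha<\beta$ in $\mathcal E_j$ the number
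$$\gamma=\alpha+\frac{1-2\Delta_\alpha}{2(2+\alpha-\beta)},\qquad\text{with}\quad \Delta_\gamma=(1+\alpha-\gamma)^2-\Delta_\alpha. \tag{1.1}$$
The first pairs $(\alpha,\Delta_\alpha)$ in $[0,\frac12]$ are $(0,0)$, $(\frac12,\frac14)$, $(\frac13,\frac49)$, $(\frac3{10},\frac{49}{100})$ and $(\frac4{11},\frac{60}{121})$. Set
$$e_\alpha=1-2\Delta_\alpha,\quad L_\alpha=(\alpha+1)^2-\Delta_\alpha,\quad x_\alpha=1-\sqrt{\tfrac12+\Delta_\alpha},\quad I_\alpha=(\alpha-x_\alpha,\alpha+x_\alpha).$$
Every rational number lies in exactly one $I_\alpha$ (Lemma 3.2). For $\alpha\ge0$ define the *window*
$$W_\alpha=(\alpha,\alpha+\epsilon_\alpha),\qquad \epsilon_\alpha=\frac{e_\alpha}{2\alpha+4-L_\alpha/(\alpha+2)}.$$

**Theorem B.** *For $0\le\mu\in I_\alpha$, the bound of Theorem A is*
$$U(\mu)=\begin{cases}\alpha(2\mu-\alpha+2)+\Delta_\alpha,&\mu<\alpha,\\[2pt] L_\alpha\,(\mu+2)/(\alpha+2),&\alpha\le\mu\le\alpha+\epsilon_\alpha,\\[2pt] (\alpha+2)(2\mu-\alpha)+\Delta_\alpha,&\mu\ge\alpha+\epsilon_\alpha.\end{cases}$$

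1. *We have $U\le b$. The inequality is strict at every rational slope where no semistable sheaf attains Raha's bound. This includes every rational $\mu\notin\mathcal E$ with fractional part less than $1/\sqrt2$.*
2. *If $0\le\mu\in I_\alpha\setminus W_\alpha$, then $\Phi(\mu)=U(\mu)$. If moreover $\mu$ is rational and $\mu\neq\alpha+\epsilon_\alpha$, then Theorem A(2) describes the extremal sheaves. For each integer $k\geq0$, the windows in $[k,k+1]$ have total length at most $2/(k+\frac72)$.*
3. *Let $r\ge1$ and $a\ge0$ be integers with $a/r$ in no window. This is automatic if $a\ge r(r-3)$. Then the maximum of $h^0$ on semistable sheaves of rank $r$ with $c_1=(a,a)$ is exactly $\lfloor rU(a/r)\rfloor$.*

Inside the windows a further improvement is possible. Call a rational $s\ge0$ *good* if $L(t)/(t+1)\le L(s)/(s+1)$ for all $0\le t\le s$. The function $L$ is computed in Proposition 3.3. The number $0$ and all exceptional slopes $\ge1$ are good (Lemma 5.1).

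**Theorem C.**

1. *Let $\alpha\in\mathcal E$ and $s\in\mathbb Q$ be good. Put*
$$n=\alpha+s+2,\qquad \mu=\alpha+\frac{e_\alpha}{2\alpha+4-(L_\alpha-L(s))/n}.$$
*Then $\mu\in W_\alpha$ and*
$$\Phi(\mu)=L_\alpha\,\frac{\mu+s+2}{n}.$$
*This value is attained by a semistable sheaf of slope $\mu$ with $H^1\ne0$.*
2. *Theorem B(2) and part (1), extended by continuity, determine $\Phi$ on an explicit open subset of $[0,\infty)$ whose complement has finite Lebesgue measure.*

Here are some values.

| $\mu$ | $1/5$ | $1/4$ | $1/3$ | $2/5$ | $6/5$ | $5/4$ |
|---|---|---|---|---|---|---|
| Raha's bound $b(\mu)$ | $7/5$ | $3/2$ | $5/3$ | $9/5$ | $24/5$ | $5$ |
| true value $\Phi(\mu)$ | $16/15$ | $9/8$ | $4/3$ | $7/5$ | $64/15$ | $9/2$ |

Taking $\alpha=0$ and $s$ an integer gives $\Phi(\frac1{n+2})=1+\frac1{n(n+2)}$ for all integers $n\ge2$. Since $\Phi$ is monotone, $\Phi(\mu)=1+\mu^2+O(\mu^3)$ as $\mu\to0$, whereas $b(\mu)=1+2\mu$. We do not determine $\Phi$ at every point of the remaining set of finite measure.

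The last result uses both components of $c_1$.

**Theorem D.** *Let $H$ be any polarization of the quadric. Let $E$ be semistable and generically globally generated, of rank $r$, with $c_1(E)=(a,b)$. If $k,l\ge0$ are integers with $\mu(\mathcal O(k,l))\le\mu(E)<\mu(\mathcal O(k+1,l+1))$, then*
$$h^0(E)\le\frac{(a+r)(b+r)-(a-rk)(b-rl)}{r}.$$
*One may always take $k=\lfloor a/r\rfloor$ and $l=\lfloor b/r\rfloor$. In particular $h^0(E)\le(a+r)(b+r)/r$.*

For $H=\mathcal O(1,1)$ and an integer $0\le j\le2\mu(E)$, take $k=\lfloor\mu(E)-j/2\rfloor$ and $l=k+j$. This gives Raha's unbalanced bound, written $\beta_{r,\mu(E)-j/2}+j(r+a)$ in [Ra], without his hypothesis that a negative twist of $E$ is generically globally generated.

## 2. A cover without higher cohomology

In this section $X$ is any rational surface with $\kappa>0$. The Bogomolov inequality and the Hodge index theorem give
$$L(t)\le1-\tfrac18K^2+\tfrac12H^2(t+\kappa/2)^2,$$
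so $U$ is finite. A semistable sheaf of slope $\mu\ge0$ has $H^2=0$, so $L(\mu)\le\Phi(\mu)$. A semistable sheaf attaining $L(t)$ is locally free, since otherwise its double dual would have larger $\chi$.

For an affine function $\lambda(t)=mt+c$, put $\lambda[V]=m\,d(V)+c\,r(V)$. This is additive in exact sequences. Summing over HN factors gives:

> **(∗)** If $V$ is torsion-free and $L\le\lambda$ at all slopes of $V$, then $\chi(V)\le\lambda[V]$.

As in [CHR], we pass to the subsheaf generated by global sections. The following lemma then replaces $h^0$ by an Euler characteristic.

**Lemma 2.1.** *Let $E\ne0$ be torsion-free and globally generated. There is an exact sequence*
$$0\to N\to S\to E\to0$$
*such that $S$ is torsion-free and globally generated, $H^1(S)=H^2(S)=0$, and $\chi(S)=h^0(E)$. The sheaf $N$ has a filtration whose factors are subsheaves of $K$. In particular, the slopes of $N$ are at most $-\kappa$, and those of $S$ lie in $[0,\mu_{\max}(E)]$.*

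*Proof.* Suppose $H^1(E)\ne0$. Serre duality gives a nonsplit extension
$$0\to K\to\widetilde E\to E\to0.$$
Since $H^0(K)=H^1(K)=0$, we have $H^0(\widetilde E)=H^0(E)$. Let $E_1\subset\widetilde E$ be the subsheaf generated by global sections. It is torsion-free, it surjects onto $E$, and $h^0(E_1)=h^0(E)$. The kernel $E_1\cap K$ is nonzero, because the extension does not split. Hence $r(E_1)=r(E)+1$.

Repeat this step while $H^1\ne0$. The rank of a globally generated sheaf is at most its $h^0$, so the process stops at a sheaf $S$ with $H^1(S)=0$. As $S$ is a quotient of a trivial bundle, $H^2(S)=0$ and $\mu_{\min}(S)\ge0$. The upper bounds on slopes follow from the filtration of $N$ and the exact sequence. ∎

**Proof of Theorem A.** We may assume $h^0(E)>0$. Apply Lemma 2.1 to the subsheaf $E_0\subset E$ generated by global sections. Put $\Lambda=U(\mu)/(\mu+\kappa)$, which is positive since $L(0)\geq1$. Using (∗), then $d(N)+\kappa r(N)\le0$, we get
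$$h^0(E)=\chi(S)\le\Lambda\big(d(S)+\kappa r(S)\big)\le\Lambda\big(d(E_0)+\kappa r(E_0)\big)\le\Lambda(\mu+\kappa)r(E).$$
This proves (1).

Under the hypothesis of (2), $U(\mu)=L(\mu)\le\Phi(\mu)$, so all three are equal. Suppose $E$ attains the bound. Equality in the first inequality forces $S$ to be semistable of slope $\mu$ with $\chi(S)=r(S)L(\mu)$. So $S$ is locally free. Equality in the last gives $r(E_0)=r(E)$ and $\mu(E_0)=\mu$. A nonzero $N$ would then have slope $\mu\ge0$, so $N=0$ and $E_0=S$.

Finally, $d(E)\le\mu r(E)=d(E_0)$, so $E/E_0$ has finite length. Since $E_0$ is locally free and $E$ is torsion-free, $E=E_0$. Conversely, a semistable sheaf of slope $\mu$ with $\chi=rL(\mu)$ attains the bound because $h^0\ge\chi$. ∎

**Remark 2.2.** Let $B$ be the bound of [Ra] on the quadric, or that of [CHR] on $\mathbb P^2$. Its affine pieces on $[0,\infty)$ take negative values at $-\kappa$, and its jumps are upward. Hence $B(t)/(t+\kappa)$ is strictly increasing. Since $L\le\Phi\le B$, we get $U\le B$.

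The improvement can be strict on $\mathbb P^2$ too. A semistable $F$ of slope $0<t\le\frac13$ has $\chi(F,\mathcal O)\le0$, so $L(t)\le3t$. Thus $U(\frac13)=\frac{10}9$, while $B(\frac13)=\frac43$.

## 3. The function $L$ on the quadric

In §§3–5, $X$ is the quadric and $H=\mathcal O(1,1)$. The material of this section is essentially known. It follows the method of Drézet and Le Potier [DL], developed for the quadric in [Ru, Ab, CH], and uses the block mutations of [KN]. We prove the precise form needed, using two published results.

* Every exceptional object of $D^b(X)$ is a shift of a slope stable vector bundle [Go, KO].
* The stack of torsion-free sheaves with fixed rank $\geq2$, fixed Chern classes and $\operatorname{Ext}^2(E,E(-1,0))=0$ is smooth and irreducible if nonempty [Wa].

Let $\sigma$ exchange the two factors of $X$. Call a sheaf *symmetric* if its $c_1$ is $\sigma$-invariant. Put
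$$\Delta(E)=(\mu(E)+1)^2-\chi(E)/r(E)=\mu(E)^2-\mathrm{ch}_2(E)/r(E).$$
This is nonnegative for semistable $E$. If $E$ or $F$ is symmetric, Riemann–Roch reads
$$\chi(F,E)=r(F)r(E)\big((1+\mu(E)-\mu(F))^2-\Delta(E)-\Delta(F)\big).\tag{3.1}$$
Suppose also that both are semistable and $0<|\mu(E)-\mu(F)|<2$. Then $\operatorname{Hom}$ and $\operatorname{Ext}^2$ from the sheaf of larger slope to the other vanish. Hence
$$\Delta(E)+\Delta(F)\ge(1-|\mu(E)-\mu(F)|)^2.\tag{3.2}$$

A *block* is either an exceptional bundle $A\cong\sigma^*A$, or a sum $A\oplus\sigma^*A$ with $A$ exceptional and $\operatorname{Ext}^\bullet(A,\sigma^*A)=0$. A block $F$ is symmetric and polystable, and
$$r(F)^2(1-2\Delta(F))=\chi(F,F)\in\{1,2\}.\tag{3.3}$$

**Lemma 3.1.** *The number $\gamma$ in (1.1) lies strictly between $\alpha$ and $\beta$. For each $\alpha\in\mathcal E$ there is a block $F_\alpha$ of slope $\alpha$ with $\Delta(F_\alpha)=\Delta_\alpha$. Consecutive $\alpha<\beta$ in $\mathcal E_j$ satisfy $(1+\alpha-\beta)^2=\Delta_\alpha+\Delta_\beta$.*

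*Proof.* We show inductively that consecutive slopes fit into a triple of blocks $(F_\alpha,C,F_\beta)$ that is semiorthogonal, meaning that all Ext groups from right to left vanish. For $j=0$ use
$$\big(\mathcal O(k,k),\ \mathcal O(k+1,k)\oplus\mathcal O(k,k+1),\ \mathcal O(k+1,k+1)\big).$$
Given such a triple, put $\gamma=\mu(C)$. By (3.1),
$$(1+\alpha-\beta)^2=\Delta_\alpha+\Delta_\beta,\quad(1+\alpha-\gamma)^2=\Delta_\alpha+\Delta(C),\quad(1+\gamma-\beta)^2=\Delta(C)+\Delta_\beta.$$
Solving gives (1.1) with $\Delta(C)=\Delta_\gamma$, and also $\beta-\gamma=e_\beta/(2(2+\alpha-\beta))$. Thus $\alpha<\gamma<\beta$ by (3.3). Set $F_\gamma=C$.

By Serre duality, $(F_\beta\otimes K,F_\alpha,F_\gamma)$ and $(F_\gamma,F_\beta,F_\alpha\otimes K^{-1})$ are semiorthogonal. In the first triple, mutate the first term to the right through $F_\alpha$. In the second, mutate the last term to the left through $F_\beta$. These mutations are equivalences between orthogonal complements and commute with $\sigma^*$. So the new middle terms are blocks up to shift. This gives the triples for $\alpha<\gamma$ and $\gamma<\beta$. ∎

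In particular $0\le\Delta_\alpha<\frac12$ and $0<x_\alpha<0.3$. From $e_\alpha=2x_\alpha(2-x_\alpha)$ we get $e_\alpha/4<x_\alpha<e_\alpha/3$.

**Lemma 3.2.** *The intervals $I_\alpha$ are disjoint. Their union contains $\mathbb Q$ and has complement of measure zero. Consequently $\sum_{\alpha\in\mathcal E\cap[k,k+1)}e_\alpha\le2$ for every integer $k$.*

*Proof.* Let $\alpha<\beta$ be consecutive in $\mathcal E_j$, and put $h=\beta-\alpha$. Lemma 3.1 gives $(1-x_\alpha-x_\beta)^2-(1-h)^2=2x_\alpha x_\beta$. So the gap between $I_\alpha$ and $I_\beta$ has length
$$h-x_\alpha-x_\beta=\frac{2x_\alpha x_\beta}{2-h-x_\alpha-x_\beta}>0.$$
This proves disjointness. For $j\ge1$ we have $h\le\frac12$, so the denominator is at least $1$. One of $\alpha,\beta$, call it $\gamma$, is not in $\mathcal E_{j-1}$. The gap has length at most $2x_\gamma h\le x_\gamma$.

Work in $[k,k+1]$, and let $\rho_j$ be the least rank of $F_\gamma$ for $\gamma\in\mathcal E_j\setminus\mathcal E_{j-1}$ in this interval. Since $r(F_\gamma)\gamma\in\mathbb Z$, we have $\rho_j\to\infty$. By (3.3), $x_\gamma<r(F_\gamma)^{-2}$. So the gaps at level $j$ have total length at most $2/\rho_j^2$, which tends to $0$.

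If a rational $t$ with denominator $q$ lies in such a gap, then
$$\frac1{q\,r(F_\gamma)}\le|t-\gamma|\le2x_\gamma<\frac2{r(F_\gamma)^2}.$$
This is impossible for large $j$. Finally, periodicity gives $\sum_{\alpha\in\mathcal E\cap[k,k+1)}2x_\alpha=1$, and $e_\alpha<4x_\alpha$. ∎

Define $\delta(t)=(1-|t-\alpha|)^2-\Delta_\alpha$ on $I_\alpha$, and $\delta(t)=\frac12$ outside these intervals. Then $\delta$ is $2$-Lipschitz and $\frac12\le\delta\le1$. Put $f(t)=(t+1)^2-\delta(t)$. On $I_\alpha$,
$$f(t)=\begin{cases}\alpha(2t-\alpha+2)+\Delta_\alpha,&t\le\alpha,\\ (\alpha+2)(2t-\alpha)+\Delta_\alpha=L_\alpha-e_\alpha+(2\alpha+4)(t-\alpha),&t\ge\alpha.\end{cases}\tag{3.4}$$

**Proposition 3.3.** *We have $L(\alpha)=L_\alpha$ for $\alpha\in\mathcal E$, and $L(t)=f(t)$ for $t\in\mathbb Q\setminus\mathcal E$. For all integers $r\ge1$ and $a$, there is a semistable sheaf of rank $r$ with $c_1=(a,a)$ and $\chi=\lfloor rL(a/r)\rfloor$.*

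*Proof.* **Upper bounds.** For $t\in I_\alpha\setminus\{\alpha\}$, apply (3.2) with $F_\alpha$. For $t=\alpha$, pass to Jordan–Hölder factors and their double duals; it suffices to treat a stable bundle $E$. If $E$ is a summand of $F_\alpha$, then $\Delta(E)=\Delta_\alpha$. Otherwise $\chi(F_\alpha,E)\le0$, so $\Delta(E)\ge1-\Delta_\alpha>\Delta_\alpha$.

**Existence when $a/r=\alpha\in\mathcal E$.** Let $F_\alpha$ have rank $\rho$ and $c_1=(c,c)$. Then $\mathrm{ch}_2(F_\alpha)$ is an integer, and (3.3) says $\rho^2-2c^2+2\rho\,\mathrm{ch}_2(F_\alpha)\in\{1,2\}$. This forces $\gcd(\rho,c)=1$. So $\rho$ divides $r$, and a sum of copies of $F_\alpha$ works.

**Existence when $t=a/r\notin\mathcal E$.** Let $\mathcal U$ be the stack of torsion-free sheaves of rank $r$ with $c_1=(a,a)$, $\chi=\lfloor rf(t)\rfloor$ and $\mu_{\max}-\mu_{\min}\le\frac12$. Write $a=rk\pm c$ with $0\le 2c\le r$. The bundle
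$$\mathcal O(k,k)^{r-2c}\oplus\mathcal O(k\pm1,k)^c\oplus\mathcal O(k,k\pm1)^c$$
has $\Delta=(c/r)^2\le\frac14$, so a suitable subsheaf of finite colength lies in $\mathcal U$. The slope condition is open and implies $\operatorname{Ext}^2(E,E(-1,0))=0$. Hence $\mathcal U$ is nonempty, smooth and irreducible.

Let $E\in\mathcal U$ be general, with HN filtration $(E_i)$ and factors $Q_1,\dots,Q_m$. Since $\mathcal U$ is $\sigma$-invariant, so are the Chern characters of these factors. Suppose $m\ge2$.

The HN filtration exists in families over a dense open substack [HL, §2.3]. So $E_i$ extends along every first order deformation of $E$. This means that the natural map
$$\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(E_i,E/E_i)$$
is zero [HL, §2.2]. It is also surjective, because the slope condition gives $\operatorname{Ext}^2(E,E_i)=\operatorname{Ext}^2(E/E_i,E/E_i)=0$. Therefore $\chi(E_i,E/E_i)=0$. Each $\chi(Q_i,Q_j)$ with $i<j$ is nonpositive, so all of them vanish.

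By (3.1), $\Delta(Q_1)+\Delta(Q_m)<1$. So some $Q\in\{Q_1,Q_m\}$ has $\Delta(Q)<\frac12$, that is, $\chi(Q,Q)>0$. By the upper bounds, $\alpha=\mu(Q)$ is exceptional and $\Delta(Q)\ge\Delta_\alpha$. We have $\chi(Q_1,E)=\chi(Q_1,Q_1)$ and $\chi(E,Q_m)=\chi(Q_m,Q_m)$. In either case (3.1) gives
$$\Delta(E)<(1-|t-\alpha|)^2-\Delta_\alpha\le\delta(t).$$
This contradicts $\chi(E)\le rf(t)$. Hence $E$ is semistable.

Taking $r$ sufficiently divisible shows that the upper bounds are attained. ∎

Since $L(t)$ is attained by vector bundles, the duality $E\mapsto E^*\otimes K$ gives
$$L(-2-t)=L(t).\tag{3.5}$$

## 4. Proof of Theorem B

For $\alpha\ge0$, the denominator in the definition of $\epsilon_\alpha$ is
$$e_\alpha/\epsilon_\alpha=\alpha+4-\frac{1-\Delta_\alpha}{\alpha+2}\ \ge\ \alpha+\frac72.\tag{4.1}$$
We claim $\epsilon_\alpha<x_\alpha$. For $\alpha=0$ this says $\frac27<1-\frac1{\sqrt2}$. For $\alpha>0$ we have $1-\Delta_\alpha\le\alpha(\alpha+2)$. This is clear if $\alpha\ge1$, and otherwise follows from (3.2) for $\mathcal O$ and $F_\alpha$. So $\epsilon_\alpha\le e_\alpha/4<x_\alpha$.

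For an affine function $\lambda$, the quotient $\lambda(t)/(t+2)$ has positive derivative exactly when $\lambda(-2)<0$. The two pieces in (3.4) take the values
$$\Delta_\alpha-\alpha(\alpha+2)\quad\text{and}\quad\Delta_\alpha-(\alpha+2)(\alpha+4)$$
at $-2$. The second is negative for $\alpha\ge0$. The first is negative for $\alpha>0$, because then $\alpha>x_0>\frac14$. Thus $f(t)/(t+2)$ is locally Lipschitz on $[0,\infty)$, with positive derivative almost everywhere. It is therefore strictly increasing.

By (3.4) and the definition of $\epsilon_\alpha$, its value at $\alpha+\epsilon_\alpha\in I_\alpha$ is $L_\alpha/(\alpha+2)$. With Proposition 3.3, this gives the stated formula for $U$. It also verifies the hypothesis of Theorem A(2) at every rational $\mu\geq0$ in $I_\alpha\setminus(\alpha,\alpha+\epsilon_\alpha]$.

**(1)** Remark 2.2 gives $U\le b$. For rational $\mu\in I_\alpha$, the supremum defining $U(\mu)$ is attained at $t=\mu$ or $t=\alpha$. Since $L\le b$ and $b(t)/(t+2)$ is strictly increasing, $U(\mu)=b(\mu)$ forces $L(\mu)=b(\mu)$. In that case a semistable sheaf attains Raha's bound. Finally, $b(\mu)=(\mu+1)^2-\{\mu\}^2$, where $\{\mu\}$ is the fractional part, while $L(\mu)\le(\mu+1)^2-\frac12$ for $\mu\notin\mathcal E$.

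**(2)** At rational $\mu\geq0$ in $I_\alpha\setminus W_\alpha$ we have $U=L\le\Phi\le U$. Irrational points follow from monotonicity of $\Phi$ and continuity of $f$. The length estimate follows from (4.1) and Lemma 3.2.

**(3)** Theorem A gives the upper bound, and the sheaf of Proposition 3.3 attains it. Suppose now that $a/r\in W_\alpha$, and put $\rho=r(F_\alpha)$. Since $\chi(F_\alpha,F_\alpha)\leq\rho$, (3.3) gives $e_\alpha\le1/\rho$. Hence
$$\frac1{r\rho}\le\frac ar-\alpha<\epsilon_\alpha\le\frac1{\rho(\alpha+7/2)}.$$
So $r>\alpha+\frac72>\frac ar+3$, that is, $a<r(r-3)$. ∎

## 5. Proof of Theorem C

The affine functions below are suggested by the walls of tilt stability, as used in [FL], but the argument uses only sheaves.

### 5.1. Setup

Let $\alpha,s,n,\mu$ be as in part (1). Put $\gamma=-2-s$, so that $n=\alpha-\gamma$ and $L(\gamma)=L(s)$. Let
$$\theta=\frac{L_\alpha}{\alpha+1},\qquad\theta'=\frac{L(s)}{s+1}.$$
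Both are at least $L(0)=1$, by goodness.

Let $\lambda$ be the affine function with $\lambda(\gamma)=L(\gamma)$ and $\lambda(\alpha)=L_\alpha$. Its derivative $(L_\alpha-L(s))/n$ is less than $L_\alpha/(\alpha+2)$, and hence less than $\theta$. In particular $\mu\in W_\alpha$. By (3.4), $\mu$ is the point of $W_\alpha$ where $f=\lambda$. So $L<\lambda$ on $(\alpha,\mu)$.

On $[-1,0]$ we have $L(t)\le(t+1)^2\le t+1$. Combining this with goodness, (3.5) and the previous paragraph gives
$$L(t)\le\theta(t+1)\ \text{ on }[-1,\mu],\qquad L(t)\le-\theta'(t+1)\ \text{ on }[\gamma,-1].\tag{5.1}$$
The two right-hand sides form a convex function that agrees with $\lambda$ at $\gamma$ and $\alpha$. Therefore
$$L\le\lambda\ \text{ on }[\gamma,\mu],\qquad L<\lambda\ \text{ on }(\alpha,\mu).\tag{5.2}$$

### 5.2. The upper bound

Let $E\neq0$ be torsion-free with $\mu_{\max}(E)\le\mu$. We may assume that $E$ is globally generated. Take $0\to N\to S\to E\to0$ from Lemma 2.1.

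Let $N'\subset N$ be the part of the HN filtration with slopes greater than $\gamma$, and put $E'=S/N'$. Then $E'$ is globally generated and is an extension of $E$ by $N/N'$. So it is torsion-free, with slopes in $[0,\mu]$.

Write $p=d+r$. By (∗), (5.1) and (5.2),
$$\chi(S)\le\theta\,p(S),\qquad\chi(N')+\theta'p(N')\le0,\qquad\chi(E')\le\lambda[E'].$$
Applying these in turn,
$$(1+\theta'/\theta)\chi(S)\le\chi(S)+\theta'p(S)\le\chi(E')+\theta'p(E')\le\lambda[E']+\theta'p(E').$$
The affine function $\lambda(t)+\theta'(t+1)$ vanishes at $\gamma$ and equals $(1+\theta'/\theta)L_\alpha$ at $\alpha$. Since the slopes of $N/N'$ are at most $\gamma$, we obtain
$$h^0(E)=\chi(S)\le\frac{L_\alpha}n\big(d(E')-\gamma r(E')\big)\le\frac{L_\alpha}n\big(d(E)-\gamma r(E)\big)\le r(E)L_\alpha\frac{\mu-\gamma}n.$$

### 5.3. Extremal sheaves

We use a variant of the classical dual span construction. Let $G$ be a semistable bundle of slope $\gamma$ with $\chi(G)=r(G)L(\gamma)$. Then $\Delta(G)=(s+1)^2-L(s)$, and the definition of $\mu$ becomes
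$$\frac{e_\alpha}{\mu-\alpha}=n+2+\frac{\Delta_\alpha-\Delta(G)}n.\tag{5.3}$$
Let $A_i$ be the exceptional summands of $F=F_\alpha$. Consider the canonical map and its cokernel:
$$\varphi:G\to P:=\bigoplus_iA_i\otimes\operatorname{Hom}(G,A_i)^*,\qquad E=\operatorname{coker}\varphi.$$
The map $\operatorname{Hom}(P,F)\to\operatorname{Hom}(G,F)$ is an isomorphism, so $\operatorname{Hom}(E,F)=0$.

Since $\operatorname{Ext}^2(G,F)=0$, equations (3.1), (3.3) and (5.3) give
$$r(P)\ge\frac{r(F)\chi(G,F)}{\chi(F,F)}=r(G)\frac{(n+1)^2-\Delta_\alpha-\Delta(G)}{e_\alpha}=r(G)\frac{\mu-\gamma}{\mu-\alpha}.\tag{5.4}$$
In particular $E$ has positive rank. Let $T\subset E$ be its torsion subsheaf, and let $Q$ be the last HN factor of $E/T$.

We first show $\mu(Q)>\alpha$. As $Q$ is a quotient of $P$, we have $\mu(Q)\ge\alpha$. If equality held, $Q$ would have a stable torsion-free quotient $Q'$ of slope $\alpha$. Some map $A_i\to Q'^{**}$ would be nonzero, hence an isomorphism. This contradicts $\operatorname{Hom}(E,F)=0$.

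Next we show $\mu(Q)\ge\mu$. Let $R=\ker(P\to Q)$. It is filtered by $\varphi(G)$, by $T$, and by semistable sheaves of slope greater than $\alpha$. None of these has a nonzero map to a semistable sheaf of slope less than $\gamma$. As $R\subset P$, its slopes therefore lie in $[\gamma,\alpha]$. By (∗) and (5.2), $\chi(R)\le\lambda[R]$. Since $\chi(P)=\lambda[P]$, it follows that $\chi(Q)\ge\lambda[Q]$. The strict inequality in (5.2) now gives $\mu(Q)\ge\mu$.

Put $w=d-\mu r$. We have just shown $w(E/T)\ge0$, and (5.4) says $w(P)\le w(G)$. Hence
$$0\le w(E/T)+d(T)=w(E)=w(P)-w(G)+w(\ker\varphi)\le w(\ker\varphi).$$
Every nonzero subsheaf of $G$ has $w<0$. So $\varphi$ is injective and equality holds throughout. Thus $E/T$ is semistable of slope $\mu$, and $T$ has finite length. Since $E$ has a locally free resolution of length one, $T=0$.

Equality in (5.4) gives $r(P)/r(E)=(\mu-\gamma)/n$. As $H^0(G)=H^2(P)=0$,
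$$h^0(E)\ge\chi(P)=r(P)L_\alpha=r(E)L_\alpha\frac{\mu-\gamma}n.$$
Finally $\chi(E)=\chi(P)-\chi(G)<h^0(E)$, so $H^1(E)\ne0$. This proves part (1).

### 5.4. The set of slopes covered

For exceptional $\beta\ge1$ put $\beta^+=\beta+e_\beta/(\beta+3)$. This lies in $I_\beta$, because $e_\beta/4<x_\beta$.

**Lemma 5.1.** *The number $0$ is good. So is every rational $s\ge1$ lying in no interval $(\beta,\beta^+)$. In particular, every exceptional slope $\geq1$ is good.*

*Proof.* The first claim is trivial. For $0\le t\le1$ we have $L(t)/(t+1)\le2=L(1)/2$. So it suffices to compare $s$ with $t\in[1,s)$.

For $\alpha\ge1$, both affine pieces in (3.4) are negative at $-1$. As in §4, $f(t)/(t+1)$ is therefore increasing on $[1,\infty)$. Since $f(s)\le L(s)$, this handles $t\notin\mathcal E$.

If $t=\beta$ is exceptional, then $\beta^+\le s$. By (3.4),
$$f(\beta^+)=L_\beta+(\beta+1)(\beta^+-\beta)\ge L_\beta\frac{\beta^++1}{\beta+1}.$$
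Hence $L_\beta/(\beta+1)\le f(s)/(s+1)$. ∎

Let
$$\mathcal G=(1,\infty)\cap\bigcup_{\beta\in\mathcal E,\ \beta\ge1}\big(I_\beta\setminus[\beta,\beta^+]\big).$$
This set is open, and its rational points are good and not exceptional. By Lemma 3.2, $[j,j+1]\setminus\mathcal G$ has measure at most $3/(j+3)$ for every integer $j\ge0$.

Fix $\alpha\in\mathcal E$ with $\alpha=0$ or $\alpha\ge1$. For real $s\ge0$ and $n=\alpha+s+2$, put
$$g(s)=n+2+\frac{\Delta_\alpha-\delta(s)}n,\qquad\mu_\alpha(s)=\alpha+\frac{e_\alpha}{g(s)}.$$
The function $g$ is locally Lipschitz, and $g\ge n+1$. By (4.1), $g(0)=e_\alpha/\epsilon_\alpha$. Almost everywhere,
$$0<g'=1-\frac{\delta'}n+\frac{\delta-\Delta_\alpha}{n^2}\le3.$$
So $\mu_\alpha$ is a locally Lipschitz homeomorphism from $(0,\infty)$ onto $W_\alpha$, with $|\mu_\alpha'(s)|\le3e_\alpha/(\alpha+s+3)^2$ almost everywhere.

By part (1) and (5.3),
$$\Phi(\mu_\alpha(s))=L_\alpha\,\frac{\mu_\alpha(s)+s+2}{\alpha+s+2}$$
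for rational $s\in\mathcal G$. Since $\Phi$ is monotone and the right side is continuous, this holds for all $s\in\mathcal G$.

Thus $\Phi$ is determined on the open sets $\mu_\alpha(\mathcal G)$. By Theorem B it is also determined on the open sets $(0,\infty)\cap(I_\alpha\setminus\overline{W_\alpha})$, for all exceptional $\alpha\ge0$. The windows with $0<\alpha<1$ have total length at most $1$. So by Lemma 3.2, the complement of all these open sets in $[0,\infty)$ has measure at most
$$1+\sum_{k\ge0}\sum_{j\ge0}2\cdot\frac3{j+3}\cdot\frac3{(k+j+3)^2}\le1+\sum_{j\ge0}\frac{18}{(j+2)(j+3)}<\infty.$$
This proves part (2). ∎

## 6. Proof of Theorem D

Write $\mu(\mathcal O(x,y))=ux+vy$ with $u,v>0$. Put $\mu=\mu(E)$ and $\mu_0=uk+vl\le\mu$. Let $\tau=kl/\mu$ if $kl>0$, and $\tau=0$ otherwise. For a sheaf $V$ with $c_1(V)=(a_V,b_V)$, write $V^-=V(-k-1,-l-1)$ and define
$$\begin{aligned}\psi(V)&=\chi(V)-\chi(V^-)+kl\,r(V)-\tau d(V)\\&=(l+1-\tau u)a_V+(k+1-\tau v)b_V+r(V).\end{aligned}$$
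Then $\psi(E)=\chi(E)-\chi(E^-)$, which is the claimed bound.

Since $\tau u\le l$ and $\tau v\le k$, the coefficients of $a_V$ and $b_V$ are at least $1$. So $\psi$ is nonnegative on torsion sheaves and negative on nonzero subsheaves of $K$.

Apply Lemma 2.1 to the subsheaf $E_0\subset E$ generated by global sections. As $E/E_0$ is torsion, $\psi(S)\le\psi(E_0)\le\psi(E)$. Since $h^0(E)=\chi(S)$, it remains to prove $\chi(S)\le\psi(S)$, that is,
$$\chi(S^-)\le kl\,r(S)-\tau d(S).\tag{6.1}$$

Let $Q_1,\dots,Q_m$ be the HN factors of $S$. Denote their ranks by $r_i$, their slopes by $\mu_i\in[0,\mu]$, and write $c_1(Q_i)=r_i(x_i,y_i)$.

If $\mu_i\ge\mu_0$, then $\mu(K)<\mu(Q_i^-)<0$. So $H^0(Q_i^-)=H^2(Q_i^-)=0$, and
$$\chi(Q_i^-)\le0\le r_i(kl-\tau\mu_i).$$

Let $J$ be the set of remaining indices. It is a final segment of $\{1,\dots,m\}$. Assume it is nonempty, so that $\mu_0>0$. For real $Y,Z$ we have the identity
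$$(uY+vZ)(vl^2Y+uk^2Z)-\mu_0^2YZ=uv(lY-kZ)^2.$$
Take $Y=k-x_i$ and $Z=l-y_i$, and put $z_i=vl^2x_i+uk^2y_i$. The Bogomolov inequality and this identity give
$$\chi(Q_i^-)\le r_i(k-x_i)(l-y_i)\le\frac{r_i(\mu_0-\mu_i)(kl\mu_0-z_i)}{\mu_0^2}.$$

Every quotient of $S$ is globally generated. So both components of $\sum_{i\ge j}c_1(Q_i)$ are nonnegative, and $\sum_{i\ge j}r_iz_i\ge0$ for all $j$. The weights $\mu_0-\mu_i$ are positive and increasing on $J$. Summation by parts gives $\sum_{i\in J}(\mu_0-\mu_i)r_iz_i\ge0$. Therefore
$$\sum_{i\in J}\chi(Q_i^-)\le\sum_{i\in J}r_i\,kl\Big(1-\frac{\mu_i}{\mu_0}\Big)\le\sum_{i\in J}r_i(kl-\tau\mu_i).$$
Adding the two ranges of indices proves (6.1).

Generic global generation gives $a,b\ge0$, so the choice $k=\lfloor a/r\rfloor$, $l=\lfloor b/r\rfloor$ is allowed. ∎

Equality holds in Theorem D whenever $\chi(E^-)=0$, because $h^0(E)\ge\chi(E)$. In particular it holds when $E$ has a twisted Steiner-like resolution
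$$0\to\mathcal O(k-1,l)^{p}\oplus\mathcal O(k,l-1)^{q}\to\mathcal O(k,l)^{r+p+q}\to E\to0.$$
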